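\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\hB}{\widehat B}
\newcommand{\hH}{\widehat H}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hF}{\widehat{\mathbb F}}
\newcommand{\hphi}{\widehat\phi}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
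\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Modified Hodge bundles without excess]{Modified Hodge bundles without excess:\\ pencils and special divisors of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ran realized the stable hyperelliptic locus, together with an excess locus, as the degeneracy scheme of a map from a modified Hodge bundle. We treat every degree $d$ and remove the excess. For a versal family of stable curves with a section, we construct a birational modification of the relative Hilbert scheme of degree $d$ and an extension of the Brill-Noether map to it. The degeneracy scheme of this map is exactly the closure of the locus of special divisors on smooth curves. It is normal, has the expected codimension, and is resolved by the Eagon-Northcott complex. The same holds for Hurwitz loci and for strata of differentials. We also show that for $4\le d\le g-2$ no such description is possible on a blowup of boundary strata.
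\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Call an effective divisor $D$ of degree $d$ on a smooth curve $C$ of genus $g$ \emph{special} if the evaluation map $H^0(\omega_C)\to\omega_C|_D$ does not have maximal rank. For $d\le g$ this says that $D$ moves in a pencil. The goal of this paper is Theorem \ref{main-thm}, whose principal case is roughly as follows.

\begin{mainthm}[First approximation]
Let $X/B$ be a versal family of stable curves with a section through its smooth locus, and let $d\ge1$. On an explicit birational modification of the $d$-th symmetric product of $X/B$ there is a map of vector bundles whose degeneracy scheme is the closure of the locus of special divisors on smooth fibres. This scheme is reduced and has the expected codimension. There is no excess locus.
\end{mainthm}

Over smooth curves, the special divisors form the degeneracy locus of the \emph{Brill-Noether map}
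\[\phi:\bE\to\bF\]
from the Hodge bundle to the tautological bundle with fibres $\omega|_D$. This map extends to the relative Hilbert scheme $X^{[d]}_B$. On reducible fibres, however, the differentials that vanish on a component cause further degeneracy, unrelated to smooth curves and often of too large a dimension.

Ran \cite{Ran} addressed this for $d=2$. He blew up $X^{[2]}_B$ along boundary strata and enlarged $\bE$ along boundary divisors. The resulting map degenerates along the closure of the hyperelliptic locus and along one excess locus, formed by the schemes supported at separating nodes. He proposed pencils of higher degree as the next case, and predicted that they would require a modification of $\bF$ as well as of $\bE$.

We obtain both modifications at once by changing the curve. We contract all components but one, and take the Brill-Noether map of the resulting integral curve.

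\begin{mainthm}[Second approximation]
Let $p$ be the section, and let $\hB$ be the normalized blowup of $B$ in the maximal minors of $\bE\to\omega|_{(2g-1)p}$. Over $\hB$, the fibre components that miss $p$ can be contracted, giving a flat family $Y$ of integral curves. Let $\hH$ be the normalized closure of the graph of the rational map $X^{[d]}_B\dashrightarrow\Quot^d(\omega_Y)$, and let
\[\hphi:\hE\to\hF\]
be the evaluation map from the Hodge bundle of $Y$ to the tautological bundle of the Quot scheme. Over smooth curves, $\hH=X^{[d]}_B$ and $\hphi=\phi$.

The degeneracy scheme of $\hphi$ is the closure of the locus of special divisors on smooth curves. It is normal, and is empty or of pure codimension $|g-d|+1$. Its structure sheaf is resolved by the Eagon-Northcott complex, and its class in the integral Chow group is given by the Porteous formula with no correction term.
\end{mainthm}

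The family $Y/\hB$ does not depend on $d$. One may replace $\hH$ by a smooth model with normal crossings boundary.

Theorem \ref{main-thm} also applies over $\Mbar_{g,n}$ to any divisor supported on the markings, and it allows further conditions at other markings. No auxiliary section is needed there. In this way the closures of Hurwitz loci, of double ramification loci, and of strata of holomorphic or meromorphic differentials all become degeneracy schemes of the expected codimension (Example \ref{loci-ex}). Another consequence is a smoothing criterion for special divisors in terms of limit canonical series, valid for any dual graph (Corollary \ref{limit-cor}).

Unlike Ran's, our blowup is not defined by boundary strata. This is unavoidable. For $4\le d\le g-2$, Theorem \ref{nogo-thm} exhibits a divisor on a curve with one node near which the closure of the special divisors is not a degeneracy scheme of the expected codimension for \emph{any} matrix. A blowup of strata changes nothing near such a point.

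The proof of the Main Theorem requires no knowledge of the singularities of $Y$. A Schiffer variation at a general point of the surviving component leaves the rest of the curve unchanged. It therefore lifts to $\hH$ and is tangent to the boundary. Because the fibres of $Y$ are integral, there are enough of these variations to move $\hphi$ transversally to the locus of degenerate matrices.

Two limitations should be stated. The Hilbert scheme version uses a section, which Ran's theorem for $d=2$ does not. Also, Ran reduces his Chern classes to a calculation with boundary strata, whereas we do not expand the pushforwards of ours in that way. Faber and Pandharipande \cite{FP} proved by localization that the rational classes of Hurwitz loci are tautological and computable. See \cite{SvZ} for explicit hyperelliptic classes, and \cite{FaP,Sa} for strata of differentials. What is new here is the description of the closures themselves by equations.

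The points of these closures are described by admissible covers \cite{HM} and by twisted differentials \cite{BCGGM}. Schemes of limit linear series are intersections of several determinantal loci \cite{MO}. Esteves \cite{Es} applied the Porteous formula directly to the stable hyperelliptic locus in genus 3. We know of no earlier realization of the closures as single degeneracy schemes that is valid in all genera and degrees.

Several ingredients come from elsewhere. The curves obtained by contracting all unmarked components appear in Smyth's work \cite[Example 1.12]{Sm}. Blowups of Fitting ideals are used to isolate the main component of the space of stable maps in \cite{HL,CMMP}. The use of $\Quot(\omega)$ in place of the Hilbert scheme is due to Altman and Kleiman \cite{AK}. The action of Schiffer variations is the Virasoro uniformization of \cite{ADKP,BS}, and Liou and Schwarz \cite{LS} relate Weierstrass loci of integral curves to Schubert cycles. For pencils on smooth curves, our transversality statement amounts to the smoothness theorem of Arbarello and Cornalba \cite{AC1}.

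Part 1 constructs $\hphi$ and computes its derivative. Part 2 determines the degeneracy scheme and draws the consequences.

\subsection*{Further developments}
The theorem has no direct analogue for smaller minors, since these can have the wrong codimension already over smooth curves. For instance, the divisors in $2g^1_2$ have codimension $g$ in the fourth symmetric product, against the expected $2g-4$. We do not know whether the section can be dispensed with in the Hilbert scheme version, or whether blowups of strata suffice for $d=3$.

\subsection*{Conventions}
We work over $\C$, and $g\ge2$. The \emph{degeneracy scheme} of a bundle map is defined by its maximal minors, unless another rank is specified. All constructions commute with \'etale base change, so the base may be a Deligne-Mumford stack such as $\Mbar_{g,n}$. Pullbacks are usually suppressed from the notation.

\part{The modified Brill-Noether map}

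In \S\ref{review-sec} we fix the setting and recall Schiffer variations in the form that we need. The Hodge bundle is modified in \S\ref{hodge-sec}. The Hilbert scheme and the tautological bundle are modified in \S\ref{bn-sec}, which ends with the key computation, Proposition \ref{derivative-prop}.

\section{Versal families and Schiffer fields: a review}\label{review-sec}

\subsection{The setting}\label{setting-sec}
Let $\pi:X\to B$ be a family of stable curves of genus $g$ with markings $x_1,\dots,x_n$, $n\ge0$, over an irreducible variety. We assume that it is \emph{versal}, meaning that $B\to\Mbar_{g,n}$ is smooth. Let $\partial\subset B$ be the divisor of singular fibres, and put $B^0=B\setminus\partial$. We also write $\partial$ for the pullbacks of this Cartier divisor.

To impose ramification or to allow poles, we pinch the curves. A reader interested only in the Hilbert scheme may take $l=0$ below, so that $X'=X$ and $\gamma=g$.

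Let $A_1,\dots,A_l$ be disjoint nonzero effective divisors supported on the markings. Let $\pi':X'\to B$ be obtained from $X$ by collapsing each subscheme $A_j$ to a section \cite{Fe}. Thus $\cO_{X'}$ consists of the functions whose restriction to each $A_j$ comes from $B$:
\[0\to\cO_{X'}\to\cO_X\to\bigoplus_j\cO_{A_j}/\cO_B\to0.\]
The last term is locally free over $B$. Hence $\pi'$ is flat and proper, and its formation commutes with base change. Its fibres are reduced and connected, of arithmetic genus
\[\gamma=g+\sum_j(\deg A_j-1),\]
and they are integral over $B^0$. Put $\bE=\pi'_*\omega_{X'/B}$, a bundle of rank $\gamma$. At a point of $B^0$, its fibre consists of the differentials with poles bounded by $\sum A_j$ and with total residue zero on each $A_j$.

We consider two cases.
\begin{enumerate}[(a)]
\item $l=0$, $H=X^{[d]}_B$, and $D$ is the universal subscheme.
\item $H=B$, and $D=\sum m_ix_i$ is an effective divisor of degree $d$ disjoint from the $A_j$.
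\end{enumerate}
In both cases $d\ge1$, and we fix a section $p$ through the smooth locus of $\pi$, disjoint from the $A_j$. In case (b), any point of $D$ will do.

The open set $H^0=H|_{B^0}$ is smooth and irreducible. It carries the rank $d$ bundle $\bF$ with fibres $\omega|_D$, and the evaluation map $\phi:\bE\to\bF$. Let $Z^0\subset H^0$ be the degeneracy scheme of $\phi$.

\begin{example}\label{loci-ex}
In case (a), $Z^0$ is the locus of special divisors. Consider case (b).

If $d\le\gamma$, then by duality $Z^0$ is the locus where some nonconstant function has poles bounded by $D$ and is constant on each subscheme $A_j$. This is a Hurwitz locus. For $l=1$ and $\deg A_1=d$ it is the double ramification locus $A_1\sim D$.

If $d\ge\gamma$, then $Z^0$ is the locus where some nonzero element of $\bE$ vanishes on $D$. For $d=2g-2+\sum\deg A_j$ this is a stratum of differentials. It is holomorphic if $l=0$, meromorphic if $l=1$, and subject to residue conditions if $l\ge2$.
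\end{example}

\subsection{Vector fields}\label{fields-sec}
A vector field $\delta$ on a scheme $S$ is a $\C$-derivation of $\cO_S$. Equivalently, it is an automorphism $1+\epsilon\delta$ of $S\times\Spec\C[\epsilon]$, where $\epsilon^2=0$. We use the following standard facts.
\begin{enumerate}[(V1)]
\item If a coherent sheaf has a $\C$-linear operator satisfying the Leibniz rule with respect to $\delta$, then $\delta$ preserves its Fitting ideals. Indeed, the automorphism $1+\epsilon\delta$ lifts to the sheaf.
\item If $\delta$ preserves an ideal, it acts on the Rees algebra and so lifts to the blowup. If it is tangent to a locally closed subscheme, it is tangent to the schematic closure.
\item A vector field on a complex variety lifts to the normalization (Seidenberg \cite{Se}).
\end{enumerate}

\subsection{Schiffer fields}
Let $q$ be a section through the smooth locus of $\pi$, disjoint from the markings. Suppose that $q$ has an equation $z$ in a neighborhood of its image, and let $\partial_z$ be the corresponding vertical vector field.

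\begin{defn}
A \emph{Schiffer field} of order $k\ge1$ at $q$ is a vector field $\xi$ on $X\setminus q$ such that
\begin{enumerate}[(i)]
\item $\xi$ projects to a vector field $\delta$ on $B$ which preserves the ideal of $\partial$;
\item $\xi$ preserves the ideal of each marking;
\item $\xi-z^{-k}\partial_z$ is regular along $q$.
\end{enumerate}
\end{defn}

\begin{lem}\label{schiffer-lem}
If $B$ is affine, there are Schiffer fields of every order at $q$. Each of them induces a vector field on $X'\setminus q$.
\end{lem}
\begin{proof}
Let $\mathcal T$ be the sheaf of vector fields on $X$ that are logarithmic along $\partial$ and the markings. There is an exact sequence of vector bundles
\[0\to\omega_{X/B}^{-1}(-\textstyle\sum x_i)\to\mathcal T\to\pi^*T_B(-\log\partial)\to0.\]
Its connecting map is the Kodaira-Spencer map, which is surjective by versality. So the map $H^1(X,\omega_{X/B}^{-1}(-\sum x_i))\to H^1(X,\mathcal T)$ is zero. The vertical principal part $z^{-k}\partial_z$ therefore has class zero in $H^1(X,\mathcal T)$, and is the principal part of a section $\xi$ of $\mathcal T(kq)$. The image of $\xi$ in $\pi^*T_B(-\log\partial)(kq)$ has no pole. Since $\pi_*\cO_X=\cO_B$, it comes from a section $\delta$ of $T_B(-\log\partial)$.

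For the last assertion, let $f$ be a function with $f\equiv f_j$ modulo the ideal of $A_j$, where $f_j\in\cO_B$. Since $\xi$ preserves that ideal, $\xi f\equiv\delta f_j$. Thus $\xi$ preserves $\cO_{X'}$.
\end{proof}

\section{Modifying the Hodge bundle}\label{hodge-sec}

\subsection{Construction}
Let $X^\circ\subset X'$ be the union of those connected components of the smooth loci of the fibres which meet $p$. It is open \cite[15.6.5]{EGA}. Put $V=R^1\pi'_*\cO_{X'}$. This is the dual of $\bE$, and it commutes with base change.

For a section $q$ of $X^\circ$, let $P_\nu^q=\pi'_*(\cO(\nu q)/\cO)$ be the rank $\nu$ bundle of principal parts at $q$. The connecting map
\[\rho^q_\nu:P^q_\nu\to V\]
is the transpose of $\bE\to\omega|_{\nu q}$, and its cokernel is $R^1\pi'_*\cO(\nu q)$. On an integral curve of arithmetic genus $\gamma$, a line bundle of degree at least $2\gamma-1$ has no $H^1$. So $\rho^q_\nu$ is surjective over $B^0$ when $\nu\ge2\gamma-1$.

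The images of the maps $\rho_\nu^q$ increase with $\nu$, so they stabilize. For large $\nu$, the ideal $\fa_q$ of $\gamma\times\gamma$ minors of $\rho^q_\nu$ is therefore independent of $\nu$. When $B$ is affine,
\begin{equation}\label{fitting-eq}
\fa_q=\mathrm{Fitt}_0\,H^1(X'\setminus q,\cO).
\end{equation}
Define $\hB$ to be the normalization of the blowup of $B$ in $\fa_p$. It is isomorphic to $B$ over $B^0$.

\begin{prop}\label{contraction-prop}
(i) There are a flat projective family $\varpi:Y\to\hB$ of integral curves of arithmetic genus $\gamma$ and a $\hB$-morphism $c:X'_{\hB}\to Y$ with $c_*\cO=\cO_Y$. The map $c$ is an isomorphism over $B^0$. It identifies $X^\circ_{\hB}$ with an open subset of $Y$ whose preimage is $X^\circ_{\hB}$, and it contracts the fibre components that miss $p$.

(ii) Let $q$ be an \'etale-local section of $X^\circ$, and let $\nu\ge2\gamma-1$. Where $q$ is defined, $\hB$ is the normalized blowup of the maximal minors of $\rho^q_\nu$. In particular it is the normalized blowup of $\fa_q$.
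\end{prop}
\begin{proof}
(i) We work over $\hB$ and omit the superscript $p$. Choose $N\ge2\gamma-1$ such that the image of $\rho_\nu$ is constant for $\nu\ge N$. Locally on $\hB$, one maximal minor of $\rho_\nu$ generates all the others. By Cramer's rule, the corresponding columns form a basis of the image. So the image is locally free of rank $\gamma$, and $\ker\rho_\nu$ is a subbundle of $P_\nu$.

Put $M_\nu=\pi'_*\cO(\nu p)$, the direct image being taken over $\hB$. We have exact sequences
\[0\to\cO_{\hB}\to M_\nu\to\ker\rho_\nu\to0.\]
For $\nu\ge N$ it follows that $M_\nu$ is locally free of rank $\nu+1-\gamma$, and that
\begin{equation}\label{graded-eq}
M_{\nu+1}/M_\nu\simeq P_{\nu+1}/P_\nu.
\end{equation}
It also follows that at any point $s\in\hB$, an element of the fibre $M_\nu(s)$ with zero principal part is a constant. Hence $M_\nu(s)$ injects into the function field of $X^\circ_s$.

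Fix $m>N$, and set
\[R=\bigoplus_{k\ge0}M_{km},\qquad Y=\Proj R.\]
By \eqref{graded-eq} there is, locally on $\hB$, a section $u\in M_m$ whose leading coefficient at $p$ is a unit. By \eqref{graded-eq} again,
\[M_{(k+1)m}=M_{km}+uM_{km}\qquad(k\ge2).\]
So $R$ is a finite module over the subalgebra generated by the two elements $1,u$ of degree one. Thus $Y$ is projective over $\hB$. It is flat because the $M_{km}$ are locally free. Each fibre $R(s)$ embeds in a polynomial ring over the function field of $X_s^\circ$, and has Hilbert polynomial $km+1-\gamma$. So $Y_s$ is an integral curve of arithmetic genus $\gamma$.

The sections $1,u$ generate $\cO(mp)$, and $R$ is the full section ring of this line bundle. This gives the morphism $c$, with $c_*\cO=\cO_Y$. It contracts exactly the fibre components on which $\cO(p)$ has degree zero. Every point of $X^\circ_{\hB}$, and every point over $B^0$, is therefore isolated in its $c$-fibre. By Zariski's main theorem, $c$ is an isomorphism over a neighborhood of the image of such a point.

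(ii) By the Leray spectral sequence, $R^1\varpi_*\cO_Y$ injects into the pullback of $V$. As $c$ is an isomorphism near $q$, the map $\rho^q_\nu$ factors over $\hB$ through the corresponding connecting map of $Y$,
\[P^q_\nu\to R^1\varpi_*\cO_Y.\]
The latter is surjective for $\nu\ge2\gamma-1$, since all fibres of $Y$ are integral. So on $\hB$ the image of $\rho_\nu^q$ is independent of $q$ and $\nu$, and the ideals of maximal minors all become equal there. They therefore have the same integral closure on $B$, and the same normalized blowup.
\end{proof}

\subsection{Interpretation}\label{interpret-sec}
The fibres of $\varpi$ are Cohen-Macaulay. Hence the relative dualizing sheaf $\omega_Y$ is flat over $\hB$, and it is compatible with base change and with isomorphisms between open subfamilies \cite[Chapter 3]{Co}. On each fibre it is torsion-free of rank one, though not necessarily invertible. The \emph{modified Hodge bundle} is
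\[\hE=\varpi_*\omega_Y=(R^1\varpi_*\cO_Y)^\vee.\]
It is locally free of rank $\gamma$, with fibres $H^0(\omega_{Y_s})$. It contains the pullback of $\bE$, with equality over $B^0$.

A nonzero element of $\hE(s)$ restricts to a nonzero differential on $X^\circ_s$. Suppose that $l=0$, and take an arc in $\hB$ through $s$ with generic point in $B^0$. By this injectivity, the sections of $\hE$ along the arc are exactly the differentials on the generic fibre that remain regular along $X^\circ_s$. So $\hE(s)$ is the \emph{aspect of the limit canonical series} of this smoothing on the component containing $p$ \cite{EH,EM}, viewed as a space of differentials on $X_s^\circ$.

\section{Modifying Brill-Noether}\label{bn-sec}

\subsection{Modifying Hilb}
Let $Q=\Quot^d(\omega_Y)$ be the scheme, projective over $\hB$, of length $d$ quotients of the sheaves $\omega_{Y_s}$. The direct image $\hF$ of the universal quotient is a bundle of rank $d$ on $Q$, and evaluation gives a map $\hE\to\hF$. In both cases of \S\ref{setting-sec}, the quotient $\omega\to\omega|_D$ defines a morphism $H^0\to Q$.

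\begin{defn}
Let $\hH$ be the normalization of the closure of the graph of $H^0\to Q$ in $H\times_BQ$. The \emph{modified Brill-Noether map} $\hphi:\hE\to\hF$ is the pullback to $\hH$ of the evaluation map.
\end{defn}

The projection $\tau:\hH\to H$ is projective. Over $H^0$ it is an isomorphism, and there $\hphi=\phi$. A point $s\in\hH$ determines an integral curve $Y_s$ and a quotient $\omega_{Y_s}\to\hF(s)$. The quotient may be supported at the singular points of $Y_s$.

\subsection{Lifting Schiffer fields}
Fix a closed point $s\in\hH$. Choose a point of $X^\circ_s$ which is not a marking and lies neither on $D_s$ nor in the support of the quotient at $s$. After passing to an affine \'etale neighborhood in $B$, this point extends to a section $q$ of $X^\circ$, disjoint from the markings and having an equation $z$. Let $U\subset\hH$ be the neighborhood of $s$ on which $D$ and the quotient are both supported off $q$.

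Since $Y$ has integral fibres, $\cO_Y(q)$ is relatively ample, and $Y\setminus q$ is affine over $\hB$. Let $\Omega$ be the direct image on $U$ of the dualizing sheaf of $(Y\setminus q)_U$. This quasi-coherent sheaf commutes with base change and contains $\hE$. The map $\hphi$ extends to a \emph{surjection}
\[\ev:\Omega\to\hF.\]

\begin{lem}\label{lift-lem}
Let $\xi$ be a Schiffer field at $q$. Its projection $\delta$ lifts to a vector field on $U$, still denoted $\delta$, which preserves the ideal of $\partial$. There are operators $L$ on $\Omega$ and $\nabla$ on $\hF$, both satisfying the Leibniz rule with respect to $\delta$, such that
\[\nabla\circ\ev=\ev\circ L.\]
On $X^\circ\setminus q$, the operator $L$ is the Lie derivative along the lift of $\xi$.
\end{lem}
\begin{proof}
By Lemma \ref{schiffer-lem}, $\xi$ acts on the structure sheaf of $X'\setminus q$, and hence on its $H^1$. By \eqref{fitting-eq} and (V1), $\delta$ preserves $\fa_q$. By Proposition \ref{contraction-prop}(ii), (V2) and (V3), it lifts to $\hB$. Note that $\xi$ need not be tangent to $p$.

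Consequently $\xi$ lifts to $(X'\setminus q)_{\hB}$. Since $c_*\cO=\cO_Y$, it descends to $Y\setminus q$. We thus have compatible infinitesimal automorphisms of $\hB$ and $Y\setminus q$. By functoriality they act on the dualizing sheaf, and on the smooth locus this action is the Lie derivative. They therefore act on the open part of $Q$ parametrizing quotients supported off $q$, and on its universal quotient. This gives a vector field on that open set, and operators $L,\nabla$ commuting with evaluation.

In case (a), $\xi$ also acts on the Hilbert scheme of $X\setminus q$. In case (b), $\delta$ acts on $H=B$, and $\xi$ preserves the ideal of $D$. In either case we obtain a vector field on an open subset of $H\times_BQ$, and it is tangent to the graph of $H^0\to Q$. By (V2) and (V3) it lifts to $U$, and the operators pull back with it. The lift preserves the ideal of $\partial$ because $\delta$ does so on $B$.
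\end{proof}

\subsection{The derivative}
Let $\psi$ be a map of vector bundles, and let $\delta$ be a vector field near a closed point $s$. Applying $\delta$ to a local matrix of $\psi$ gives a linear map
\[d_\delta\psi:\ker\psi(s)\to\coker\psi(s),\]
which does not depend on the frames used.

\begin{prop}\label{derivative-prop}
Let $s\in\hH$ be a closed point. Let $\alpha\in\ker\hphi(s)$ be nonzero, and let $\lambda$ be a nonzero linear form on $\coker\hphi(s)$. Then on an \'etale neighborhood of $s$ there is a vector field $\delta$, preserving the ideal of $\partial$, such that
\[\lambda(d_\delta\hphi(\alpha))\ne0.\]
\end{prop}
\begin{proof}
Choose $q$ and $z$ as above, and put $C=Y_s$. Through the surjection $\ev$, regard $\lambda$ as a nonzero linear form on
\[\Omega(s)=\bigcup_m H^0(\omega_C(mq))\]
which vanishes on $H^0(\omega_C)$. Let $m$ be the least integer such that $\lambda$ is nonzero on $H^0(\omega_C(mq))$. By Riemann-Roch, $H^0(\omega_C(q))=H^0(\omega_C)$, so $m\ge2$. The subspace $H^0(\omega_C((m-1)q))$ has codimension one in $H^0(\omega_C(mq))$. Hence $\lambda$ is nonzero on \emph{every} element of $\Omega(s)$ with a pole of order exactly $m$ at $q$.

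Since $C$ is integral and $\omega_C$ is torsion-free, $\alpha$ vanishes at $q$ to a finite order $a\ge0$. Take a Schiffer field $\xi$ of order
\[k=a+m-1\ge1,\]
and let $\delta,L,\nabla$ be as in Lemma \ref{lift-lem}. Extend $\alpha$ to a local section $\tilde\alpha$ of $\hE$. The section $\hphi(\tilde\alpha)$ vanishes at $s$, so at that point $\nabla\hphi(\tilde\alpha)$ is its derivative along $\delta$ in any frame. Modulo the image of $\hphi(s)$, this derivative is $d_\delta\hphi(\alpha)$. Therefore
\begin{equation}\label{derivative-eq}
\lambda(d_\delta\hphi(\alpha))=\lambda\big((L\tilde\alpha)(s)\big).
\end{equation}

Near $q$, write $\tilde\alpha=f\,dz$ and $\xi=\delta+(z^{-k}+r)\partial_z$. Here $f$ and $r$ are regular, and $\delta$ is lifted so that $\delta z=0$. Then
\[L\tilde\alpha=\Big(\delta f+\partial_z\big((z^{-k}+r)f\big)\Big)\,dz.\]
On $C$ we have $f=f_az^a+\cdots$ with $f_a\ne0$. So the leading term of $(L\tilde\alpha)(s)$ is
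\[(a-k)f_az^{a-k-1}dz=(1-m)f_az^{-m}dz.\]
This is a pole of order exactly $m$, and so \eqref{derivative-eq} is nonzero.
\end{proof}

\part{The degeneracy scheme}

In \S\ref{exact-sec} we show that the property in Proposition \ref{derivative-prop} rules out excess degeneracy, and deduce the Main Theorem. Applications follow in \S\ref{class-sec}. In \S\ref{nogo-sec} we compute the local equations that obstruct a construction by blowups of strata.

\section{Degeneracy without excess}\label{exact-sec}

\subsection{A criterion}
Let $\psi:E\to F$ be a map of bundles of ranks $e\ge f\ge1$ on a normal variety $S$, with degeneracy scheme $Z$. Let $\kappa:P\to S$ be the bundle of lines in $F^\vee$. The rule $\lambda\mapsto\lambda\circ\psi$ defines a section $\sigma$ of $E^\vee(1)$ on $P$. We call its zero scheme $\tZ$ the \emph{incidence scheme}. It maps onto $Z$ with projective spaces as fibres, and isomorphically over the locus where $\psi$ has corank one.

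Let $\partial$ be an effective Cartier divisor on $S$, and consider the following condition.
\begin{quote}
$(*)$ For every closed point $s$, every nonzero $\alpha\in\ker\psi(s)$ and every nonzero $\lambda\in(\coker\psi(s))^\vee$, some \'etale-local vector field $\delta$ preserves the ideal of $\partial$ and satisfies $\lambda(d_\delta\psi(\alpha))\neq0$.
\end{quote}
It says that the derivative of $\psi$ along such fields is 1-generic in the sense of \cite{Ei}. The condition is unchanged when $\psi$ is transposed.

\begin{prop}\label{criterion-prop}
Assume $(*)$. Then the following hold.
\begin{enumerate}[(i)]
\item Formally at each closed point of $\tZ$, the variety $P$ is the product of $\tZ$ with an affine space whose coordinates are the components of $\sigma$. The divisor $\partial$ is pulled back from the first factor.
\item $Z$ is normal, is empty or of pure codimension $e-f+1$, and has no component contained in $\partial$.
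\item The Eagon-Northcott complex of $\psi$ is a resolution of $\cO_Z$.
\item $[Z]=c_{e-f+1}(E^\vee-F^\vee)\cap[S]$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $(s,\lambda)$ be a closed point of $\tZ$, and trivialize $E$ and $F$ near $s$. Vector fields on $S$ then lift to $P$. The derivatives of $\sigma$ along vertical fields are the forms $\mu\circ\psi(s)$, $\mu\in F(s)^\vee$. Its derivative along a lifted field $\delta$ is $\lambda\circ(\delta\psi)(s)$. Let $\delta$ range over the fields preserving the ideal of $\partial$. A vector of $E(s)$ killed by all these forms lies in $\ker\psi(s)$, and so is zero by $(*)$. Hence these forms span $E(s)^\vee$.

Let $R$ be the completed local ring of $P$ at $(s,\lambda)$. Let $\sigma_1,\dots,\sigma_e\in R$ be the components of $\sigma$, and let $t$ be an equation of $\partial$. Taking $R$-linear combinations of the fields above, we find derivations $\theta_1,\dots,\theta_e$ of $R$ which preserve $(t)$ and for which $(\theta_i\sigma_j)$ is the identity matrix.

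We apply Zariski's lemma \cite[Lemma 4]{Za} to $\theta_1$. It states that the map
\[r\longmapsto\sum_{j\ge0}\frac{(-\sigma_1)^j}{j!}\,\theta_1^jr\]
is a ring homomorphism onto a subring $R_1\simeq R/(\sigma_1)$, and that $R=R_1[[\sigma_1]]$. Since $\theta_1$ preserves $(t)$, this map sends $t$ to a unit multiple of $t$. So $(t)$ has a generator in $R_1$. The derivations $\theta_2,\dots,\theta_e$ kill $\sigma_1$, so they descend to $R/(\sigma_1)$. By induction,
\[R\simeq R_0[[\sigma_1,\dots,\sigma_e]],\qquad R_0=R/(\sigma_1,\dots,\sigma_e),\]
and $(t)$ has a generator in $R_0$. This proves (i).

It follows that $\sigma$ is a regular section. Since $R$ is normal and $t$ is a nonzerodivisor in $R$, it also follows that $\tZ$ is normal and that $t$ is a nonzerodivisor on $\tZ$.

(iii) The Koszul complex, with terms $\bigwedge^jE(-j)$, resolves $\cO_{\tZ}$. The only nonzero direct images of its terms under $\kappa$ are $\cO_S$, for $j=0$, and
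\[R^{f-1}\kappa_*\big({\textstyle\bigwedge^j}E(-j)\big)={\textstyle\bigwedge^j}E\otimes\Sym^{j-f}F^\vee\otimes\det F^\vee,\qquad f\le j\le e.\]
With the differentials of the hypercohomology spectral sequence, these form the Eagon-Northcott complex \cite[Appendix B.2]{La}. Its cohomology in degree $i$ is therefore $R^i\kappa_*\cO_{\tZ}$. The complex lives in degrees $\le0$, while these sheaves vanish for $i<0$. So the complex is a resolution of its zeroth cohomology, which is $\cO_Z$, and
\begin{equation}\label{push-eq}
\cO_Z=\kappa_*\cO_{\tZ}.
\end{equation}

(ii) By \eqref{push-eq}, $Z$ is normal and $t$ is a nonzerodivisor on $Z$. Every component of a scheme of maximal minors has codimension at most $e-f+1$. The opposite inequality holds because $\tZ$ has pure dimension $\dim S+f-1-e$.

(iv) By the same dimension count, the corank one locus is dense in $Z$. So $\kappa_*[\tZ]=[Z]$. As $\sigma$ is regular, $[\tZ]=c_e(E^\vee(1))\cap[P]$. Pushing this forward gives the formula.
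\end{proof}

\subsection{Main results}

\begin{thm}\label{main-thm}
In either case of \S\ref{setting-sec}, let $\hZ\subset\hH$ be the degeneracy scheme of $\hphi$.
\begin{enumerate}[(i)]
\item $\hZ$ is the schematic closure of $Z^0$. It is normal, in particular reduced, and it is empty or of pure codimension $|\gamma-d|+1$.
\item $\cO_{\hZ}$ is resolved by the Eagon-Northcott complex of $\hphi$ if $d\le\gamma$, and by that of its transpose if $d\ge\gamma$.
\item In the integral Chow group of $\hH$,
\[
[\hZ]=\begin{cases}
c_{\gamma-d+1}(\hE^\vee-\hF^\vee)\cap[\hH],& d\le\gamma,\\[2pt]
c_{d-\gamma+1}(\hF-\hE)\cap[\hH],& d\ge\gamma.
\end{cases}
\]
The image of this class under $\tau_*$ is the class of the closure of $Z^0$ in $H$.
\item There is a projective birational morphism $H'\to\hH$, an isomorphism over $H^0$, such that $H'$ is smooth with normal crossings boundary and (i)--(iii) hold for the pullback of $\hphi$. The incidence scheme of this pullback, or of its transpose if $d>\gamma$, is smooth and transverse to the boundary strata.
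\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{derivative-prop}, $\hphi$ and its transpose satisfy $(*)$. Apply Proposition \ref{criterion-prop} to $\hphi$ if $d\le\gamma$, and to its transpose if $d\ge\gamma$. A reduced scheme with no component in $\partial$ is the closure of its part over $B^0$, which here is $Z^0$. This gives (i)--(iii).

For (iv), take the functorial log resolution of $(\hH,\partial_{\mathrm{red}})$. It commutes with \'etale maps and is an isomorphism over the smooth points off the divisor. Moreover every local vector field tangent to the divisor lifts to it \cite[\S4]{GKK}. The lifts of the fields of Proposition \ref{derivative-prop} preserve the pullback of the ideal of $\partial$, and they give the same derivatives of the matrix of $\hphi$. So $(*)$ holds on $H'$, and Proposition \ref{criterion-prop} applies again. Smoothness and transversality follow from the product decomposition in its part (i).
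\end{proof}

For $d=2$ in case (a), $\hZ$ is the closure of the locus of hyperelliptic divisors. The excess locus of \cite{Ran} does not appear.

\section{Limit divisors and fundamental classes}\label{class-sec}

\subsection{A smoothing criterion}
The condition in the next statement is necessary by semicontinuity. The content of the corollary is that it is sufficient, with no hypothesis on the dual graph, on the generality of the components, or on the dimension of a space of limit series.

\begin{cor}\label{limit-cor}
Let $X_0$ be a stable curve of genus $g$ and $C$ one of its components. Let $D_0$ be an effective divisor of degree $d$ supported on smooth points of $X_0$ lying on $C$. The following are equivalent.
\begin{enumerate}[(i)]
\item $(X_0,D_0)$ is a limit of smooth curves with special divisors.
\item For some one-parameter smoothing of $X_0$, the aspect $W$ on $C$ of the limit canonical series is such that $W\to\omega_{X_0}|_{D_0}$ has rank less than $\min(g,d)$.
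\end{enumerate}
\end{cor}
\begin{proof}
Take a versal deformation of $X_0$ with a section $p$ through a general point of $C$, and use case (a). Let $H^\circ\subset H$ be the open set of divisors contained in $X^\circ$. It is smooth over $B$. The quotient $\omega_Y\to\omega_Y|_D$ is defined on all of $H^\circ\times_B\hB$, so
\[\tau^{-1}(H^\circ)=H^\circ\times_B\hB,\]
and there $\hF$ has fibres $\omega|_D$.

Every one-parameter smoothing of $X_0$ lifts to $\hB$, and every point of $\hB$ over $[X_0]$ lies on such a lift. By \S\ref{interpret-sec}, condition (ii) thus says that $(X_0,D_0)\in\tau(\hZ)$. By Theorem \ref{main-thm}(i) and properness, $\tau(\hZ)$ is the closure of $Z^0$.
\end{proof}

\subsection{The $d$-gonal locus}
In case (a), let $\omega^{[d]}$ be the first Chern class of the norm of $\omega_{X/B}$ along the universal subscheme. Let $\pi_B:\hH\to B$ be the projection.

\begin{cor}
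Suppose that $2\le d\le(g+1)/2$. Let $G_d\subset B$ be the closure of the locus of smooth curves with a $g^1_d$. Then
\[(2g-2)[G_d]=\pi_{B*}\Big(\omega^{[d]}\,c_{g-d+1}(\hE^\vee-\hF^\vee)\cap[\hH]\Big).\]
\end{cor}
\begin{proof}
In this range $G_d$ has pure codimension $g-2d+2$, and a general $d$-gonal curve has a unique $g^1_d$ \cite{AC2}. So $\hZ$ maps onto $G_d$, its dimension is one greater, and the general fibre is the pencil. The class $\omega^{[d]}$ has degree $2g-2$ on the pencil. Now apply Theorem \ref{main-thm}(iii).
\end{proof}

\begin{example}[Weierstrass loci]\label{weierstrass-ex}
Take $B=\Mbar_{g,1}$, $l=0$ and $D=dp$ with $d\le g$. Then $\hH=\hB$ for every $d$, and $c(\hF)=\prod_{i=1}^d(1+i\psi_1)$, where $\psi_1$ is the cotangent class. So the closure of the locus $W_d=\{h^0(dp)\ge2\}$ has class
\[[\overline W_d]=\left[\frac{\tau_*c(\hE^\vee)}{(1-\psi_1)(1-2\psi_1)\cdots(1-d\psi_1)}\right]_{g-d+1}.\]
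This is the classical formula for smooth curves with $\bE$ replaced by $\hE$. One bundle accounts for the boundary terms in all degrees. The hyperelliptic case reads
\[[\overline W_2]=\sum_{i=0}^{g-1}(-1)^i(2^{g-i}-1)\,\psi_1^{\,g-1-i}\,\tau_*c_i(\hE).\]
\end{example}

\section{Blowups of strata do not suffice}\label{nogo-sec}

Call a germ of a subscheme of a smooth variety \emph{determinantal} if it is defined by the $k\times k$ minors of some $a\times b$ matrix and has the expected codimension $(a-k+1)(b-k+1)$.

\begin{thm}\label{nogo-thm}
Let $4\le d\le g-2$. There are a stable curve $X_0$ of genus $g$ with exactly one node, and a reduced divisor $D_0$ of degree $d$ in its smooth locus, with the following property. If $X/B$ is a versal deformation of $X_0$, then the closure $\overline Z\subset X^{[d]}_B$ of the locus of special divisors on smooth curves contains $(X_0,D_0)$ and is not determinantal there.
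\end{thm}

Near this point the boundary of $X^{[d]}_B$ is a smooth divisor. So any sequence of blowups of boundary strata is an isomorphism there. The same is true of any modification centred over curves with two or more nodes, or over subschemes that meet a node. On no such model can modifications of the bundles give the conclusion of Theorem \ref{main-thm}(i). Adding markings only multiplies the germ by a smooth factor, which does not affect the proof below.

\subsection{Local forms}
We work analytically. Let $X_0=C_1\cup C_2$, where the smooth curves $C_i$ are joined at points $o_i\in C_i$. Its Kuranishi family has base $B=B_1\times B_2\times\Delta$, where $B_i$ is the deformation space of $(C_i,o_i)$ and $\Delta$ is a disc with coordinate $t$. The family is obtained by the plumbing $xy=t$, where $x$ and $y$ are fibre coordinates at $o_1$ and $o_2$.

Let $h$ be the genus of $C_1$. Fix A-cycles on $C_1$ away from the plumbing disc, and let $\omega_1,\dots,\omega_h$ be the normalized differentials. For $j\ge1$, let $\eta_j$ be the differential on $C_1$ with zero A-periods whose only pole has principal part $-x^{-j-1}dx$. All of these vary holomorphically over $B_1$.

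Let $\bE_2\subset\bE$ be the subbundle of differentials with zero periods along these A-cycles. Over $t=0$ it is the Hodge bundle of $C_2$. Near the node, a section $\beta$ of $\bE_2$ has an expansion
\[\beta=\Big(\sum_{j\ge1}b_jy^j+\sum_{j\ge1}c_jx^j\Big)\frac{dy}y,\]
with $b_j=b_j(\beta)$ and $c_j$ holomorphic on $B$. There is no constant term, because the vanishing cycle separates.

\begin{lem}\label{plumbing-lem}
On $C_1$ outside the plumbing disc, and for every $m$,
\[\beta\equiv\sum_{j=1}^mb_jt^j\eta_j\pmod{t^{m+1}}.\]
\end{lem}
\begin{proof}
We have $y^j\,dy/y=-t^jx^{-j-1}dx$. So on a fixed annulus around $o_1$, the difference of the two sides has a Laurent series in $x$ whose polar part is divisible by $t^{m+1}$. Each Taylor coefficient of the difference, of order at most $m$ in $t$, therefore extends to a holomorphic differential on $C_1$. It has zero A-periods, so it vanishes.
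\end{proof}

\subsection{Proof of Theorem \ref{nogo-thm}}
We first note a property of determinantal germs. Using row and column operations, we may remove unit entries and assume that all entries of the matrix vanish at the point. If then $k=1$, the germ is a complete intersection. If $k\ge2$, its Zariski tangent space is that of the ambient variety. We will find a point of $\overline Z$ at which neither alternative holds.

\smallskip
\emph{The point.} Let $C_2$ be hyperelliptic of genus 3, and let $o_2$ be a Weierstrass point. Put $h=g-3$, so that $d\le h+1$. In $\mathcal M_{h,1}$, the locus $W_d$ of Example \ref{weierstrass-ex} is nonempty, since it contains $W_2$. By Theorem \ref{main-thm} it has pure codimension $h-d+1$; for $d=h+1$ it is the whole space. Likewise $W_{d-1}$ has codimension $h-d+2$. So we may choose $(C_1,o_1)\in W_d\setminus W_{d-1}$.

Then $|do_1|$ is a base point free pencil. Let $D_0$ be a general member, and let $f$ be a function with divisor $do_1-D_0$. The unmodified map $\phi$ has corank one at $(X_0,D_0)$. Its image is annihilated by
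\[\lambda_0(\eta)=\sum_{w\in D_0}\Res_w(f\eta).\]
As $d\ge4$, the residue theorem shows that $\lambda_0$ vanishes on all of $H^0(\omega_{C_1}(4o_1))$. This space has basis $\omega_1,\dots,\omega_h,\eta_1,\eta_2,\eta_3$.

We work on the bundle $P$ of lines in $\bF^\vee$, near $(X_0,D_0,\lambda_0)$, and let $\lambda$ generate the tautological line. Since the corank is one, the incidence scheme of $\phi$ maps isomorphically to its degeneracy scheme. The latter is reduced over $t\ne0$, by Theorem \ref{main-thm}. So $\overline Z$ is locally isomorphic to the schematic closure of the part $t\neq0$ of the incidence scheme.

\smallskip
\emph{Coordinates.} The differentials of $C_2$ vanish at $o_2$ to orders $0,2,4$. So $\bE_2$ has a frame $\beta_0,\beta_1,\beta_2$ on which $(b_1,b_3)$ takes the values $(1,0),(0,1),(0,0)$. Put
\[z_1=b_2(\beta_1),\qquad z_2=b_2(\beta_2),\qquad a_j=\lambda(\eta_j)\quad(j=1,2,3).\]
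All of these vanish at our point.

On $B_2$, the functions $z_1,z_2$ generate the ideal of maximal minors of $\bE_2\to\omega|_{2o_2}$. This map has corank one, so by Theorem \ref{main-thm}(iv) they have independent differentials. Next pinch $C_1$ along $4o_1$, which gives a curve of arithmetic genus $g\ge d$. For this pinched family, the functions $\lambda(\omega_i),a_1,a_2,a_3$ are the equations of the incidence scheme. So they too have independent differentials, again by Theorem \ref{main-thm}(iv). On $t=0$ the two sets of functions depend on separate variables. We conclude that
\[t,\ z_1,\ z_2,\ a_1,\ a_2,\ a_3,\ \lambda(\omega_1),\dots,\lambda(\omega_h)\]
form part of a coordinate system on $P$.

\smallskip
\emph{Equations.} Complete $\beta_0,\beta_1,\beta_2$ to a frame of $\bE$ by sections $\alpha_i$ that restrict to $\omega_i$ on $C_1$ when $t=0$. The incidence scheme is defined by the $\lambda(\alpha_i)$ and the $\lambda(\beta_j)$. We have $\lambda(\alpha_i)\equiv\lambda(\omega_i)$ modulo $t$. By Lemma \ref{plumbing-lem} with $m=3$,
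\[\lambda(\beta_0)=tw,\qquad\lambda(\beta_1)=t^2(a_2z_1+tu),\qquad\lambda(\beta_2)=t^2(a_2z_2+tv),\]
where $w\equiv a_1$, $u\equiv a_3$ and $v\equiv0$ modulo $t$.

The equations $w=\lambda(\alpha_1)=\dots=\lambda(\alpha_h)=0$ define a smooth germ $N\subset P$ of codimension $g-2$. On $N$, the functions $t,z_1,z_2,a_2,u$ form part of a coordinate system. The closure that we seek is defined in $N$ by the saturation with respect to $t$ of
\[I=(a_2z_1+tu,\ a_2z_2+tv).\]
Let $J\subset\cO_N$ be the ideal of $2\times2$ minors of
\[\begin{bmatrix}z_1&z_2&-t\\ u&v&a_2\end{bmatrix}.\]
Then $J=I+(z_1v-z_2u)$, and $tJ\subset I$ because
\[t(z_1v-z_2u)=z_1(a_2z_2+tv)-z_2(a_2z_1+tu).\]
Moreover
\begin{equation}\label{monomial-eq}
J+(t)=(t,\ a_2z_1,\ a_2z_2,\ z_2u)
\end{equation}
has height 3. So $J$ has height 2, and $\cO_N/J$ is Cohen-Macaulay by the Hilbert-Burch theorem. It follows that $t$ is a nonzerodivisor modulo $J$. Hence $J$ is the saturation of $I$. In particular $(X_0,D_0)$ lies on $\overline Z$, with local ring $\cO_N/J$.

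\smallskip
\emph{Conclusion.} By \eqref{monomial-eq}, the image of $J$ modulo $t$ needs three generators. Since $J$ has height 2, the germ $\overline Z$ is not a complete intersection. Its tangent space has dimension at most
\[\dim N=\dim X^{[d]}_B+(d-1)-(g-2)<\dim X^{[d]}_B,\]
because $d\le g-2$. So $\overline Z$ is not determinantal at $(X_0,D_0)$. \qed

\end{document}
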